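\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}\newcommand{\HQ}{\mathbb H}
\newcommand{\cA}{\mathscr A}\newcommand{\cI}{\mathscr I}
\newcommand{\cL}{\mathscr L}\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}\newcommand{\qs}{\mathcal Q}
\newcommand{\db}{\overline\partial}
\newcommand{\tp}{\otimes}\newcommand{\sub}{\subseteq}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\geq}{\geqslant}\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
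\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Birational geometry and quaternionic rigidity]
{Birational geometry\\ and the rigidity of quaternionic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a compact quaternionic manifold of dimension $4n\geq8$ has a
compatible complex structure of K\"ahler type, then a finite cover is
hypercomplex, and is biholomorphic to a hyperk\"ahler manifold. Thus the
scalar-flat K\"ahler surfaces which are not Ricci-flat have no compact
quaternionic analogues of K\"ahler type. The proof rests on a vanishing theorem
for fractional powers of the canonical bundle of a uniruled manifold.

For $n\geq3$ we go on to classify the compact quaternionic manifolds whose
twistor space has a K\"ahler divisor of degree one: the only further examples
are $\HQ P^n$ and $\Gr_2(\C^{n+2})$. No compatible metric is assumed.
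\end{abstract}
\maketitle

\section*{Introduction}

Many of the known compact self-dual $4$-manifolds come from K\"ahler geometry.
The prototypes are two families found by C.~LeBrun: scalar-flat K\"ahler
metrics on blown-up ruled surfaces~\cite{Le3}, and self-dual metrics on
connected sums of copies of $\C P^2$, which compactify scalar-flat K\"ahler
metrics on blow-ups of $\C^2$~\cite{Le2}. In both families the twistor space
contains a K\"ahler surface as a divisor of degree one. Conversely,
C.~Boyer~\cite{Boy} proved that a compact anti-self-dual hermitian surface of
K\"ahler type is conformal to a scalar-flat K\"ahler surface (see
also~\cite{Pon1}).

In higher dimensions, the role of self-dual manifolds is taken by quaternionic
manifolds~\cite{Sal}. D.~Joyce~\cite{Joy} introduced \emph{quaternionic complex
manifolds} as the counterpart of scalar-flat K\"ahler surfaces, and they have
been studied further in~\cite{Pon2,AMP,Hit2,Has}. Locally they are plentiful.
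The quaternionic Feix--Kaledin construction of A.~Bor\'owka and
D.~Calderbank~\cite{BC}, which twists the construction
of~\cite{Feix,Kal} by a line bundle, yields examples depending on arbitrary
functions~\cite{Bor}, and for $n=1$ it describes the LeBrun metrics near a
surface fixed by their circle action. It is therefore natural to ask how much
of the compact four-dimensional theory persists.

For quaternionic K\"ahler metrics, very little does. M.~Pontecorvo~\cite{Pon2}
showed that a compact quaternionic K\"ahler manifold with a compatible complex
structure is scalar-flat, and proofs of the LeBrun--Salamon
conjecture~\cite{LS} have recently appeared~\cite{OAI,HLW,Fu}. Without a
metric, the closest results known to us are those of M.~Verbitsky~\cite{Ver},
on hypercomplex manifolds of K\"ahler type, and R.~Pantilie~\cite{Pan}, on Fano
twistor spaces. In the first, the vanishing of $c_1$ is built into the
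hypothesis. In the second, the whole twistor space is K\"ahler, which already
in dimension four leaves only $S^4$ and $\C P^2$~\cite{Hit1}.

In this paper we prove that neither of LeBrun's families has an analogue in
high dimensions. A compact quaternionic complex manifold of K\"ahler type and
dimension at least $8$ has $c_1=0$ and is locally hypercomplex
(Theorem~\ref{t:complex}). In dimension at least $12$, the only other compact
quaternionic manifolds whose twistor space has a K\"ahler divisor of degree one
are the two model examples of~\cite{BC}, namely $\HQ P^n$ and $\Gr_2(\C^{n+2})$
(Theorem~\ref{t:divisor}).

The source of the first rigidity is as follows. A K\"ahler class on a
quaternionic complex $4n$-manifold determines a nonzero element of
$H^2(M,K_M^{1/n})$. For $n=1$ this is no restriction. However, we show that on
a uniruled manifold, $K^r$ has no cohomology at all when $0<r<1$
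(Theorem~\ref{t:vanish}).

The results are stated in Section~\ref{s:over}. Section~\ref{s:bir} recalls
the birational geometry we need and proves the vanishing theorem.
Sections~\ref{s:qc} and~\ref{s:lines} supply the details for
Theorems~\ref{t:complex} and~\ref{t:divisor}. In Section~\ref{s:ex} we give
applications, show that the K\"ahler hypothesis is necessary, and describe the
cases which remain open.

\section{Motivation and overview of the results}\label{s:over}

\subsection{Twistor spaces and divisors of degree one}

Throughout, $(M,\qs)$ is a compact connected quaternionic $4n$-manifold. Thus
$\qs\sub\mathfrak{gl}(TM)$ is a bundle of algebras of imaginary quaternions,
preserved by a torsion-free connection. We use the following facts
from~\cite{Sal}. The \emph{twistor space} $Z=\{J\in\qs:J^2=-\id\}$ is a complex
$(2n+1)$-manifold with an antiholomorphic involution $\rho\colon J\mapsto-J$.
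The fibres $u$ of $Z\to M$, called \emph{real twistor lines}, are projective
lines with normal bundle $N_u\cong\cO(1)\tp\C^{2n}$. Conversely such data
determine a quaternionic manifold. A section $J$ of $Z\to M$ is integrable if
and only if its image is a complex hypersurface, which is then biholomorphic to
$(M,J)$.

\begin{defn} A \emph{quaternionic complex manifold} $(M,\qs,J)$ is a
quaternionic manifold with an integrable section $J$ of its twistor space. It
has \emph{K\"ahler type} if $(M,J)$ admits a K\"ahler metric. No relation
between this metric and $\qs$ is required.
\end{defn}

By a divisor in $Z$ we mean a nonzero effective divisor $D$. Its
\emph{degree} is the degree of $\cA:=\cO(D)$ on twistor lines. We write
$\overline D=\rho(D)$ and $\overline\cA=\cO(\overline D)$, and let $s$ and $t$
be the sections defining $D$ and $\overline D$. The next lemma is well known
for $n=1$.

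\begin{lemma}\label{l:one} A divisor $D$ of degree one is smooth and connected,
and meets $\overline D$ transversely in the union of the real twistor lines
contained in $D$. If $D\cap\overline D$ is empty, then $D$ is the image of an
integrable section $J$. Otherwise each component of $D\cap\overline D$ is the
twistor space of a quaternionic $(4n-4)$-manifold.
\end{lemma}
\begin{proof} Let $D$ have any degree $d$. If $s$ vanishes to order exactly
$k\geq0$ along $u$, its leading term is a nonzero section of
$S^kN_u^*\tp\cO(d)$, so $k\leq d$. If $d=0$ then $s$ has no zeros. Thus every
divisor has positive degree, and one of degree one is irreducible.

For $d=1$, either $s|_u$ has one simple zero, or $u\sub D$ and $ds\colon
N_u\to\cO(1)$ is nonzero, hence surjective. So $D$ is smooth. If $z\in
D\cap\overline D$ then $D$ contains $z$ and $\rho(z)$, hence the line $u$
through them. The kernels of $ds$ and $dt$ in $N_u$ correspond to hyperplanes
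in $\C^{2n}$ interchanged by a quaternionic structure. They are distinct, since
a quaternionic structure preserves no subspace of odd dimension. Hence the
intersection is transverse, and $u$ has normal bundle $\cO(1)\tp\C^{2n-2}$ in
it. If the intersection is empty, $D$ meets every fibre transversely in one
point.
\end{proof}

\subsection{The model examples}

There are three evident sources of K\"ahler divisors of degree one. The twistor
space of $\HQ P^n$ is $\C P^{2n+1}$, and we may take a hyperplane. The twistor
space of $\Gr_2(\C^{n+2})$ is the flag manifold $\mathbb F_{n+1}$, where
\begin{equation*}
\textstyle\mathbb F_m=\{([x],[y])\in\C P^m\times\C P^m:\sum_ix_iy_i=0\},
\end{equation*}
and we may take the inverse image of a hyperplane in either factor. Finally,
the twistor space of a compact hyperk\"ahler manifold fibres over $\C P^1$, and
we may take a fibre. Only in the last case are $D$ and $\overline D$ disjoint.

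\subsection{The rigidity theorems}

On a quaternionic complex manifold there is a unique torsion-free connection
$\nabla$ preserving $\qs$ and $J$~\cite{AMP}. It induces a connection on
$J^\perp=\{I\in\qs:IJ=-JI\}$. If this is flat, its parallel sections complete
$J$ to local hypercomplex structures.

\begin{thm}\label{t:complex} Let $(M,\qs,J)$ be a compact quaternionic complex
manifold of K\"ahler type and dimension $4n\geq8$. Then $\nabla$ is flat on
$J^\perp$. Furthermore, $(M,\qs)$ has a finite cover which is hypercomplex, and
which, with respect to $J$, is a product of an even-dimensional complex torus
and irreducible holomorphic symplectic manifolds.
\end{thm}

\begin{thm}\label{t:divisor} Let $(M,\qs)$ be a compact quaternionic manifold
of dimension $4n\geq12$ whose twistor space has a divisor $D$ of degree one
admitting a K\"ahler metric. If $D$ contains a real twistor line, then
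$(M,\qs)$ is isomorphic to $\HQ P^n$ or $\Gr_2(\C^{n+2})$. Otherwise it is as
in Theorem~\textup{\ref{t:complex}}.
\end{thm}

The vanishing theorem behind Theorem~\ref{t:complex} makes no reference to
quaternions.

\begin{thm}\label{t:vanish} Let $X$ be a uniruled compact complex manifold
which is bimeromorphic to a K\"ahler manifold. Let $A$ be a holomorphic line
bundle with $c_1(A)=r\,c_1(K_X)$ in $H^2(X,\R)$, where $0<r<1$. Then
$H^i(X,A)=0$ for all $i$.
\end{thm}
For Fano manifolds this follows from Kodaira vanishing. The point is that no
positivity is needed beyond a covering family of rational curves.

\begin{proof}[Proof of Theorem~\textup{\ref{t:complex}}]
In \S\ref{s:kappa} we make $J^\perp$ into a hermitian holomorphic line bundle
$\cN$, with Chern connection $\nabla$.
\begin{itemize}
\item By Proposition~\ref{p:class}, $K_M\cong\cN^{-n}$ and
$H^2(M,\cN^{-1})\neq0$.
\item By Theorem~\ref{t:vanish} with $r=1/n$, $M$ is not uniruled. Hence $K_M$
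is pseudoeffective, by (B1) below.
\item By Proposition~\ref{p:flat}, $\cN$ is therefore flat.
\end{itemize}
The remaining assertions follow from Proposition~\ref{p:cover}.
\end{proof}

\section{Birational geometry and roots of the canonical bundle}\label{s:bir}

\subsection{Background}

We use the standard language of the minimal model program, and the following
four results.
\begin{enumerate}
\item[(B1)] A compact K\"ahler manifold is uniruled if and only if its
canonical bundle is not pseudoeffective. This is due to W.~Ou~\cite{Ou}, and
to~\cite{BDPP} in the projective case.
\item[(B2)] A compact K\"ahler manifold has a smooth bimeromorphic model on
which its rational quotient~\cite{Cam} is a \emph{projective} morphism to a
compact manifold $B$~\cite{CH}. This morphism contracts every rational curve
through a very general point.
\item[(B3)] Let $f\colon Y\to B$ be a surjective projective morphism of
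manifolds, and $\Delta$ a reduced simple normal crossing divisor, such that
$K_Y+\Delta$ is not pseudoeffective on the very general fibre. Then over a
neighbourhood of any point of $B$ there is a finite sequence of
$(K+\Delta)$-negative divisorial contractions and flips, through $\Q$-factorial
dlt pairs, which ends with a Mori fibre space. A line bundle which is
numerically trivial on the fibres of one of the extremal contractions descends
to its target. See~\cite{Fuj}, which extends~\cite{BCHM} to the analytic
setting. Here $\Q$-factoriality is understood over a compact neighbourhood of
the point, and we shrink $B$ without comment.
\item[(B4)] Let $g\colon W\to V$ be a projective morphism from a manifold, and
$H$ a $g$-nef and $g$-big $\Q$-divisor whose fractional part has simple normal
crossing support. Then $R^jg_*\cO(K_W+\lceil H\rceil)=0$ for $j>0$
(Kawamata--Viehweg vanishing, see~\cite{Nak,Fuj}).
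\end{enumerate}
If $X$ is projective, one can take $B$ to be a point in what follows, and only
the algebraic versions of (B3) and (B4) are needed.

\subsection{Roots of log canonical divisors}

Divisibility of the canonical class is lost on blowing up, so we work with a
weaker condition.

\begin{defn} Let $(Y,\Delta)$ be a $\Q$-factorial dlt pair, projective over
$B$, with $\Delta$ reduced, and let $r\in\Q$ with $0<r<1$. An \emph{$r$-root}
of $K_Y+\Delta$ is an integral Weil divisor
\begin{equation}\label{e:root}
G=r(K_Y+\Delta)-\Theta+P,
\end{equation}
where $P$ and $\Theta$ are $\Q$-divisors, $P$ is numerically trivial over $B$,
$0\leq\Theta\leq\Delta$, and $\Theta$ has the same support as $\Delta$.
\end{defn}

Let $p\colon W\to Y$ be a projective log resolution of all these divisors. For
a prime divisor $E$ on $W$, let $a\geq0$ be its log discrepancy with respect to
$(Y,\Delta)$, and let $g$ and $\vartheta\geq0$ be its coefficients in $p^*G$
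and $p^*\Theta$. Since the pair is dlt, $a=0$ only if $p(E)$ lies in the
support of $\Delta$. Therefore
\begin{equation}\label{e:klt}
a+\vartheta>0.
\end{equation}
Now set
\begin{equation*}
H=G+\Theta-(K_Y+\Delta)=P-(1-r)(K_Y+\Delta),\qquad
\tilde G=K_W+\lceil p^*H\rceil.
\end{equation*}
The coefficient of $E$ in $\tilde G$ is $\lceil g+\vartheta+a-1\rceil$. This is
at least $\lfloor g\rfloor$ by~\eqref{e:klt}. It equals $g$ if $E$ is not
exceptional, for then $g$ is an integer and $a+\vartheta\leq1$. Thus
$p_*\cO(\tilde G)=\cO(G)$, and by (B4),
\begin{equation}\label{e:res}
Rp_*\cO(\tilde G)=\cO(G).
\end{equation}

\begin{lemma}\label{l:contract} Let $\phi\colon Y\to V$ be a contraction over
$B$ for which $-(K_Y+\Delta)$ is $\phi$-ample, and let $G$ be an $r$-root. Then
$R^j\phi_*\cO(G)=0$ for $j>0$. If $\dim V<\dim Y$, then also $\phi_*\cO(G)=0$.
\end{lemma}
\begin{proof} Since $r<1$, $H$ is $\phi$-ample, so the first claim follows
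from~\eqref{e:res} and (B4) applied to $\phi\circ p$. Since $r>0$ and
$\Theta\geq0$, $G$ has negative degree on general complete intersection curves
in a general fibre. This gives the second claim.
\end{proof}

\begin{lemma}\label{l:step} Let $Y\xrightarrow{\phi}V\xleftarrow{\phi^+}Y^+$ be
a step of a $(K_Y+\Delta)$-minimal model program over $B$, with $\phi^+=\id$ in
the divisorial case. Then the strict transform $G^+$ of an $r$-root $G$ is an
$r$-root, and $R\phi_*\cO(G)$ is a direct summand of $R\phi^+_*\cO(G^+)$.
\end{lemma}
\begin{proof} The divisor $P$ descends to $V$, and $P^+$ is the pullback of the
result. So the strict transform of~\eqref{e:root} exhibits $G^+$ as an
$r$-root. Choose $W$ so that it also has a morphism $q\colon W\to Y^+$, and
define $a^+$, $g^+$ and $\vartheta^+$ accordingly. Since $p^*P=q^*P^+$,
equation~\eqref{e:root} gives $g+\vartheta+ra=g^++\vartheta^++ra^+$. Hence
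\begin{equation*}
g+\vartheta+a-1=g^+-1+\bigl(\vartheta^++ra^++(1-r)a\bigr).
\end{equation*}
The last bracket is positive, by~\eqref{e:klt} on $Y^+$. It follows that
$\tilde G\geq\lfloor q^*G^+\rfloor$. Writing $\psi=\phi\circ p=\phi^+\circ q$,
we obtain morphisms
\begin{equation*}
\phi^+_*\cO(G^+)\to R\phi^+_*\cO(G^+)\to R\psi_*\cO(\lfloor q^*G^+\rfloor)
\to R\psi_*\cO(\tilde G).
\end{equation*}
The last term is $R\phi_*\cO(G)=\phi_*\cO(G)$, by~\eqref{e:res} and
Lemma~\ref{l:contract}, and is a subsheaf of $\cO_V(\phi_*G)$. The first term
is all of $\cO_V(\phi_*G)$, because $\phi^+$ contracts no divisor. The
composite is the identity on a dense open set, so it is an isomorphism. This
provides the splitting.
\end{proof}

\subsection{Proof of Theorem~\ref{t:vanish}}

Note that $r$ is rational, as $K_X$ has nonzero degree on a free rational
curve. By (B2) and resolution of indeterminacy, there is a compact manifold $Y$
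with a bimeromorphic morphism $\mu\colon Y\to X$ and a projective rational
quotient $f\colon Y\to B$. We may assume that the exceptional locus of $\mu$ is
a simple normal crossing divisor $\Delta=\sum E_i$.

A general deformation of a free rational curve in $X$ avoids $\mu(\Delta)$,
which has codimension at least two. Its lift $C$ to $Y$ is free and has
$(K_Y+\Delta)\cdot C=K_X\cdot C<0$. The deformations of $C$ cover $Y$ and are
contracted by $f$. Hence $K_Y+\Delta$ is not pseudoeffective on the very
general fibre.

Write $K_Y+\Delta=\mu^*K_X+\sum a_iE_i$, with integers $a_i\geq1$, and put
\begin{equation*}
\textstyle E_0=\sum(\lceil ra_i\rceil-1)E_i,\qquad G=\mu^*A+E_0.
\end{equation*}
Then $0\leq E_0\leq K_{Y/X}$, and the composite
\begin{equation*}
\cO_X\to R\mu_*\cO(E_0)\to R\mu_*\cO(K_{Y/X})=\cO_X
\end{equation*}
is the identity. So $H^i(X,A)$ is a direct summand of $H^i(Y,G)$, and it
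suffices to show that $Rf_*\cO(G)=0$.

This is a local question on $B$, and locally over $B$ line bundles are given
by divisors. Now $G$ is an $r$-root of $K_Y+\Delta$, with
$P=\mu^*(A-rK_X)$ and $\Theta=\sum(ra_i-\lceil ra_i\rceil+1)E_i$. Run the
program in (B3). On the final Mori fibre space, the transform of $G$ has zero
derived direct image on $B$, by Lemma~\ref{l:contract}. By Lemma~\ref{l:step}
the same holds at each earlier stage, and in particular on $Y$. \qed

\section{Quaternionic complex manifolds of K\"ahler type}\label{s:qc}

In this section $(M,\qs,J)$ is a compact quaternionic complex manifold with
$n\geq2$, and types are taken with respect to $J$.

\subsection{The tautological form}\label{s:kappa}

Any $I\in J^\perp$ maps $T^{0,1}M$ to $T^{1,0}M$. This identifies $J^\perp$
with a $\nabla$-parallel complex line subbundle $\cN$ of
$\Hom(T^{0,1}M,T^{1,0}M)$. It has a parallel hermitian metric, whose unit
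vectors are the $I$ with $I^2=-\id$. We denote its curvature by $F$.

For a $(1,0)$-form $\xi$ and a $(1,1)$-form $\beta$, define $\cN^{-1}$-valued
forms $\kappa\xi$ and $\kappa\beta$, of types $(0,1)$ and $(0,2)$, by giving
their values on $I\in\cN$ and $U,V\in T^{0,1}M$:
\begin{equation*}
(\kappa\xi)(U)=\xi(IU),\qquad(\kappa\beta)(U,V)=\beta(IU,V)+\beta(U,IV).
\end{equation*}
The first part of the next lemma says that $\cN$ is an instanton, as noted
in~\cite[\S5.4]{BC}.

\begin{lemma}\label{l:kappa} $F$ has type $(1,1)$ and $\kappa F=0$. For the
resulting holomorphic structure on $\cN$, $\db(\kappa\xi)=\kappa(\db\xi)$. In
particular $\kappa\beta$ is $\db$-closed whenever $\beta$ is.
\end{lemma}
\begin{proof} Let $R$ be the curvature of $\nabla$, and let $U,V,W$ have type
$(0,1)$. By the definition of $F$, for any $X$,
\begin{equation}\label{e:curv}
R_{X,V}IW=IR_{X,V}W+F(X,V)IW.
\end{equation}
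Decomposing the first Bianchi identity by type shows that $R_{U,V}IW=0$, that
$R_{IU,V}W$ is symmetric in $V,W$, and that $R_{IU,V}IW$ is symmetric in $U,W$.
Now take $X=U$ or $X=IU$ in~\eqref{e:curv} and alternate over $U,V,W$. The
curvature terms drop out, leaving $F^{0,2}\wedge I=0$ and $\kappa F\wedge I=0$
on $T^{0,1}M$. As $I$ is injective and $2n\geq3$, we get $F^{0,2}=0$ and
$\kappa F=0$. Since $F$ is imaginary, it has type $(1,1)$.

Finally, $\nabla$ is torsion-free and $\kappa$ is parallel, so both
$\db(\kappa\xi)$ and $\kappa(\db\xi)$ take the value
$(\nabla_U\xi)(IV)-(\nabla_V\xi)(IU)$. The last claim follows because
$\db$-closed forms are locally $\db$-exact.
\end{proof}

Now fix a K\"ahler form $\omega$ on $(M,J)$, and set $\alpha=\kappa\omega$.
This is a $\db$-closed $(0,2)$-form with values in $\cN^{-1}$. In the
hypercomplex case it is, up to conjugation and scale, the HKT form which
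Verbitsky~\cite{Ver} obtains by averaging the K\"ahler metric. We borrow that
idea here.

\begin{lemma}\label{l:trace} The form $\alpha^n$ has no zeros. Define $\tau$ on
$(1,1)$-forms by
\begin{equation*}
\kappa\beta\wedge\alpha^{n-1}=\tau(\beta)\,\alpha^n.
\end{equation*}
Then $\tau$ is a positive multiple of the trace with respect to a hermitian
metric.
\end{lemma}
\begin{proof} For real $\beta$ and unit $I$, put $b=\beta(\cdot,J\cdot)$ and
$b^\qs=\frac12(b+b(I\cdot,I\cdot))$. Then $b^\qs$ is a quaternion-hermitian
symmetric form, and $(\kappa\beta)(U,V)=2i\,b^\qs(IU,V)$. For $\beta=\omega$,
$b^\qs$ is a metric $g$. In general we may split a tangent space into
quaternionic lines, orthogonal for both forms, on which $b^\qs=\lambda_jg$.
Then $\alpha=\sum\varepsilon_j$ and $\kappa\beta=\sum\lambda_j\varepsilon_j$,
where $\varepsilon_j$ is a nonzero $(0,2)$-form on the $j$th line. Hence
$\alpha^n\neq0$ and
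$\tau(\beta)=\frac1n\sum\lambda_j=\frac1{4n}\tr_gb$.
\end{proof}

\subsection{A nonzero cohomology class}

We next show that $(M,\qs,J)$ has a holomorphic analogue of a parallel volume
form. The argument extends the one by which an anti-self-dual hermitian surface
of K\"ahler type is shown to be conformally K\"ahler~\cite{Boy}.

\begin{prop}\label{p:class} There is an isomorphism $K_M\cong\cN^{-n}$, and
$[\alpha]\in H^2(M,\cN^{-1})$ satisfies $[\alpha]^n\neq0$. Furthermore, there
is a closed, strictly positive $(2n-1,2n-1)$-form $\gamma$ with
$\gamma\wedge F=0$.
\end{prop}
\begin{proof} A positive volume form $\vol$ determines a smooth nowhere
vanishing section $\psi$ of $K_M\tp\cN^n$ by $\alpha^n\wedge\psi=\vol$. Write
$\db\psi=\theta\wedge\psi$, where $\theta$ is a $\db$-closed $(0,1)$-form. By
Hodge theory, $\theta=\overline h+\db(f_1+if_2)$, with $h$ a holomorphic
$1$-form and $f_1,f_2$ real functions. Replacing $\vol$ by $e^{-f_1}\vol$, we
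may assume that $f_1=0$.

For any $(1,0)$-form $\xi$, $\kappa\xi\wedge\alpha^{n-1}\wedge\psi$ is a scalar
form of type $(2n,2n-1)$. Since $\theta\wedge\kappa\xi=\kappa(\theta\wedge\xi)$,
Lemma~\ref{l:kappa} shows that its exterior derivative is
$\kappa(\db\xi+\theta\wedge\xi)\wedge\alpha^{n-1}\wedge\psi$. Thus
\begin{equation}\label{e:stokes}
\int_M\tau(\db\xi+\theta\wedge\xi)\,\vol=0.
\end{equation}
Take $\xi=\overline\theta=h-i\partial f_2$. Then $\db\xi=i\partial\db f_2$ is
real, whereas $\theta\wedge\xi$ is $i$ times the semipositive form
$i\overline\theta\wedge\theta$. By Lemma~\ref{l:trace}, the imaginary part
of~\eqref{e:stokes} forces $\theta=0$.

So $\psi$ is a holomorphic trivialization of $K_M\tp\cN^n$. Also
$[\alpha]^n\neq0$, because $\int_M\alpha^n\wedge\psi>0$. Define $\gamma$ by
$\gamma\wedge\beta=\tau(\beta)\vol$. It is real and strictly positive, and it
is $\db$-closed by~\eqref{e:stokes}, hence closed. Finally $\tau(F)=0$ by
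Lemma~\ref{l:kappa}.
\end{proof}

\subsection{The pseudoeffective case}

\begin{prop}\label{p:flat} If $K_M$ is pseudoeffective, then $F=0$.
\end{prop}
\begin{proof} Let $T$ be a closed positive current in
$c_1(K_M)=-n\,c_1(\cN)$. By Proposition~\ref{p:class},
$\int_M\gamma\wedge T=0$, so $T=0$. Thus $c_1(\cN)=0$ in $H^2(M,\R)$, and
$iF=i\partial\db f$ for a real function $f$. Now $\tau(i\partial\db f)=0$, so
$f$ is constant by the maximum principle.
\end{proof}

The last step concerns twisted holomorphic symplectic forms, and is similar to
an argument of N.~Istrati~\cite{Ist}.

\begin{prop}\label{p:cover} If $F=0$, then $(M,J)$ has a Ricci-flat K\"ahler
metric with holonomy in $\mathrm{Sp}(n)\mathrm U(1)$, and $M$ has a finite
cover as in Theorem~\textup{\ref{t:complex}}.
\end{prop}
\begin{proof} As $c_1(M)=0$, there is a Ricci-flat K\"ahler metric~\cite{Yau}.
Since $\cN$ is flat and unitary, the harmonic representative of $[\alpha]$ is
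the conjugate of a holomorphic $\cN$-valued $2$-form $\sigma$. This is parallel
by Bochner's formula, and nondegenerate because $[\alpha]^n\neq0$. In a local
parallel unit frame of $\cN$, the real part of $\sigma$ defines a parallel
invertible skew endomorphism $S$ anticommuting with $J$. Then $S(-S^2)^{-1/2}$
is a parallel orthogonal complex structure anticommuting with $J$, well defined
up to a phase. So the holonomy lies in $\mathrm{Sp}(n)\mathrm U(1)$, and the
restricted holonomy in $\mathrm{Sp}(n)$.

By the decomposition theorem~\cite{Bea}, a finite cover is therefore a product
of an even-dimensional torus and irreducible holomorphic symplectic manifolds.
On this cover $\cN^n\cong K^{-1}$ is trivial, so $\cN$ is trivial on a further
finite cover, which is a product of the same kind. A holomorphic section of a
flat unitary line bundle on a compact manifold is parallel. Hence $J^\perp$ has
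a parallel unit section, and the cover is hypercomplex.
\end{proof}

\section{Divisors containing twistor lines}\label{s:lines}

By Lemma~\ref{l:one} and Theorem~\ref{t:complex}, it remains to prove
Theorem~\ref{t:divisor} when $D$ contains a real twistor line. We assume this
throughout the section, together with $n\geq3$. Let $\Sigma$ be a component of
$D\cap\overline D$.

\subsection{The intersection of $D$ and $\overline D$}

\begin{lemma}\label{l:sigma} $D$ is projective, and $D$ and $M$ are simply
connected. With $L=\cA\tp\overline\cA$, there is a numerical equivalence
\begin{equation}\label{e:adj}
K_D+(D\cap\overline D)\equiv-nL|_D.
\end{equation}
Moreover, one of the following holds.
\begin{enumerate}
\item $\Sigma\cong\C P^{2n-1}$, and $\cA$ and $\overline\cA$ restrict to
$\cO(1)$.
\item $\Sigma\cong\mathbb F_n$, and $\cA$ and $\overline\cA$ restrict to
$\cO(b,a)$ and $\cO(a,b)$, where $a+b=1$ and $a\geq1$.
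\end{enumerate}
\end{lemma}
\begin{proof} A real twistor line in $D$ has normal bundle
$\cO(1)\tp\C^{2n-1}$ there. So $D$ has no holomorphic $2$-forms and, being
K\"ahler, is projective. It is then rationally connected, hence simply
connected. The projection $D\to M$ has degree $\pm1$, so it is surjective on
fundamental groups.

For any twistor space, $H^2(Z,\R)=H^2(M,\R)\oplus\R\,c_1(Z)$, and the summands
are the $+1$ and $-1$ eigenspaces of $\rho^*$. As $c_1(L)$ lies in the second
summand and has degree two, $c_1(Z)=(n+1)c_1(L)$. Adjunction
gives~\eqref{e:adj} and $K_\Sigma\equiv-nL|_\Sigma$.

The same decomposition applies to the twistor space $\Sigma$. If $\omega$ is a
K\"ahler form on $\Sigma$, then so is $\omega-\rho^*\omega$, and its class is a
positive multiple of $c_1(\Sigma)$. So $\Sigma$ is Fano. If $b_2(\Sigma)=1$,
then $K_\Sigma\equiv-2n\cA|_\Sigma$, and we are in case~(1) by the
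Kobayashi--Ochiai theorem~\cite{KO}. Otherwise we apply Pantilie's
theorem~\cite[Theorem~2.2]{Pan}: a quaternionic manifold of dimension $4k\geq8$
with Fano twistor space and $b_2\neq0$ is $\Gr_2(\C^{k+2})$. Thus
$\Sigma\cong\mathbb F_n$, its twistor lines have bidegree $(1,1)$, and
$L|_\Sigma=\cO(1,1)$. This is case~(2), after ordering the factors suitably.
\end{proof}

\subsection{The formal neighbourhood}

Let $\hat Z$ be the formal completion of $Z$ along $\Sigma$, with ideal
$\cI=(s,t)$. We show that $\hat Z$ is determined up to one constant. The method
is in the spirit of LeBrun's rigidity theorem~\cite{Le1}, where deformations
are likewise ruled out by cohomology vanishing on a twistor space.

\begin{prop}\label{p:formal} In case~\textup{(1)}, $\hat Z$ is isomorphic to
the completion of $\C P^{2n+1}$ along a linear subspace. In case~\textup{(2)},
there is $c\in\C$ such that $\hat Z$ is isomorphic, compatibly with $s$ and
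$t$, to the completion along $\{s=t=0\}$ of the hypersurface
\begin{equation*}
\textstyle W_c=\{\sum_ix_iy_i=c\,st\}
\end{equation*}
in the total space of $\cO(b,a)\oplus\cO(a,b)\to\C P^n\times\C P^n$.
\end{prop}
\begin{proof} Every line bundle on $\Sigma$ has $H^1=0$. In case~(2) this holds
because line bundles on $\C P^n\times\C P^n$ have $H^1=H^2=0$ for $n\geq3$.
Since
\begin{equation*}
\cI^k/\cI^{k+1}=\textstyle\bigoplus_{i+j=k}
(\cA^{-i}\tp\overline\cA{}^{-j})|_\Sigma,
\end{equation*}
any section over $\Sigma$ of a line bundle on $\hat Z$ extends to $\hat Z$.

In case~(1) it follows that $\overline\cA\cong\cA$ on $\hat Z$. Extensions of
the homogeneous coordinates of $\Sigma$, together with $s$ and $t$, map
$\hat Z$ to $\C P^{2n+1}$. The map identifies $\Sigma$ with a linear subspace
and is an isomorphism on conormal bundles. It is therefore an isomorphism of
completions.

In case~(2), put $e=a-b=2a-1$, so that $\overline\cA\tp\cA^{-1}$ restricts to
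$\cO(1,-1)^e$. The sheaves of groups $1+\cI/\cI^k$ are uniquely divisible, so
$\cO(1,-1)$ extends to a line bundle $\Lambda$ on $\hat Z$ with
$\Lambda^e\cong\overline\cA\tp\cA^{-1}$. We extend $\cO(1,0)$ and $\cO(0,1)$ to
$\hat Z$ as $\cA\tp\Lambda^a$ and $\cA\tp\Lambda^{a-1}$. Then $\cA=\cO(b,a)$
and $\overline\cA=\cO(a,b)$ on $\hat Z$.

Now extend the coordinates $x_i$ and $y_i$, so that $\sum x_iy_i$ is a section
of $\cI\tp\cO(1,1)$. For $k=1$ and $k=2$, the graded pieces of this sheaf are
\begin{equation*}
s\,\cO(a,b)\oplus t\,\cO(b,a)\quad\text{and}\quad
s^2\cO(e,-e)\oplus st\,\cO\oplus t^2\cO(-e,e).
\end{equation*}
For $k\geq3$ they have negative degree on twistor lines, and so have no
sections. The first piece has sections only if $a=1$. In that case a term
$s\sum\ell_ix_i+t\sum m_iy_i$ is removed on replacing $y_i$ by $y_i-\ell_is$
and $x_i$ by $x_i-m_it$. Since $e\neq0$, we are left with $\sum x_iy_i=c\,st$.
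Thus $(x,y,s,t)$ maps $\hat Z$ to $W_c$, which is smooth along $\{s=t=0\}$, and
we conclude as in case~(1).
\end{proof}

The symmetries of the model now spread over $Z$, by a version of K.~Nomizu's
extension theorem for Killing fields~\cite{Nom}.

\begin{prop}\label{p:extend} Every vector field on $\hat Z$ is the restriction
of a unique holomorphic vector field on $Z$.
\end{prop}
\begin{proof} Let $u\sub\Sigma$ be a real twistor line, and let $M^\C$ be the
space of its deformations, which complexifies $M$ near $u$. A vector field $v$
on $\hat Z$ gives a normal vector field along each infinitesimal deformation of
$u$. It thus gives a formal vector field on $M^\C$ at $u$. This preserves the
incidence relation between twistor lines, and hence the quaternionic structure.

Infinitesimal automorphisms of $(M,\qs)$ correspond, by a differential
splitting, to the parallel sections of a linear connection on the adjoint
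tractor bundle~\cite{Cap}. This connection is real-analytic, as $(M,\qs)$ is.
A formally parallel section at $u$ is the Taylor series of the section obtained
by radial parallel transport, which is therefore parallel near $u$. Its value
at $u$ is annihilated by the curvature and all its derivatives, hence by the
holonomy algebra. Since $M$ is simply connected, it extends to a global
parallel section.

We obtain a complexified infinitesimal automorphism of $M$, and so a
holomorphic vector field on $Z$. Its difference from $v$ is formally tangent to
all twistor lines near $u$. The tangents to these lines fill an open set of
directions, so the difference vanishes to infinite order along $u$, and hence
on $\hat Z$. Uniqueness is clear.
\end{proof}

\subsection{Proof of Theorem~\ref{t:divisor}}

In case~(1), Propositions~\ref{p:formal} and~\ref{p:extend} give an action of
$\mathfrak{sl}(2n+2,\C)$ on the compact manifold $Z$, which integrates to
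$\SL(2n+2,\C)$. The orbit of a point of $\Sigma$ is open, and has the parabolic
isotropy algebra of the model, so it is also compact. Hence $Z\cong\C
P^{2n+1}$. The twistor lines are then projective lines, and $\rho$ has no fixed
points, so $M\cong\HQ P^n$. We treat case~(2) in three steps.

\smallbreak\noindent\textbf{Step 1: $a=1$.}
The group $G=\SL(n+1,\C)\times\C^\times$ acts on $W_c$, where $\C^\times$ acts
by $(s,t)\mapsto(\lambda^{-1}s,\lambda t)$. So its Lie algebra acts on $Z$. The
flow of the central vector field is periodic on $\hat Z$, hence on $Z$, and so
$G$ itself acts. It preserves the irreducible divisors $D$ and $\overline D$.
The action on $D$ is algebraic, since $G$ is reductive and $D$ is projective
and simply connected.

Now $\C^\times$ fixes the divisor $\Sigma\sub D$, and acts with weight one on
its normal bundle $\cO(a,b)$. By~\cite{BB}, the total space of this bundle
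embeds equivariantly as an open subset of $D$. Let $P\to\Sigma$ be its
projective completion, with fibre $f$ and infinity section $E$, whose normal
bundle is $\cO(-a,-b)$. The indeterminacy locus of $\nu\colon P\dashrightarrow
D$ is a proper invariant subset of the orbit $E$, so $\nu$ is a morphism. Since
$D$ is smooth, either $\nu$ is an isomorphism or it contracts $E$.

Any other component of $D\cap\overline D$ is an invariant divisor in $D$, so
could only be $E$, with $\nu$ an isomorphism. This is excluded by
Lemma~\ref{l:sigma} for that component, since $-a-b\neq1$. Thus
$D\cap\overline D=\Sigma$. Write $K_P=\nu^*K_D+dE$ with $d\geq0$. Then
$(K_D+\Sigma)\cdot\nu(f)=-(d+1)$, so by~\eqref{e:adj}, $n$ divides $d+1$.

In particular $d>0$, so $E$ is the exceptional divisor of $\nu$, and $-E$ is
$\nu$-ample. By equivariance, $\nu$ contracts the fibres of one or both of the
projections $E\to\C P^n$. Since $-E|_E=\cO(a,b)$ with $b\leq0$, it contracts
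precisely the fibres of $([x],[y])\mapsto[y]$. For a line $\ell$ in such a
fibre,
\begin{equation*}
-da=K_P\cdot\ell=K_E\cdot\ell-E\cdot\ell=-n+a.
\end{equation*}
Hence $n=a(d+1)$, and so $a=1$.

It follows that $[y]$ descends to a morphism $h\colon D\to\C P^n$, whose fibres
are projective $n$-spaces meeting $\Sigma$ in hyperplanes. The Picard group of
$D$ is generated by $\cO(\Sigma)$ and $h^*\cO(1)$. Restricting to $\Sigma$, we
see that the normal bundle $\cA|_D$ of $D$ in $Z$ is $h^*\cO(1)$.

\smallbreak\noindent\textbf{Step 2: $c\neq0$.}
Suppose that $c=0$. Then $s\,\partial_s$ is tangent to $W_c$, and extends to a
vector field $v$ on $Z$. It is tangent to $\overline D$, vanishes on $D$, and
acts on the normal bundle of $D$ with weight one. Let $\overline v$ be its
conjugate under $\rho$, which has the same properties with $D$ and $\overline
D$ interchanged.

The restriction of $\overline v$ to $D$ vanishes on $\Sigma$, so it projects to
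zero under $h$. On a fibre of $h$, it vanishes on a hyperplane with nonzero
normal weight. It is therefore a dilation, and has a zero $z\notin\Sigma$.
Furthermore, $\overline v$ acts on the normal bundle $h^*\cO(1)$ of $D$. This
action differs from the trivial action along the fibres of $h$ by a holomorphic
function on $D$, which is a constant. The constant is zero, because $\overline
v$ vanishes on $\overline D$, and $\overline D$ is transverse to $D$.

Thus $v+\overline v$ vanishes at $z$, and its flow acts on $T_zZ/T_zD$ by
nontrivial real dilations. On the other hand, this flow commutes with $\rho$.
So it preserves the real twistor line $u$ through $z$, and acts on it by
rotations. As $T_zu\cong T_zZ/T_zD$, this is a contradiction.

\smallbreak\noindent\textbf{Step 3: Conclusion.}
Since $a=1$ and $c\neq0$, the coordinates $([x,t],[y,-cs])$ identify $W_c$ with
an open subset of $\mathbb F_{n+1}$. As in case~(1), $\SL(n+2,\C)$ acts on $Z$
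with an orbit which is open and compact. So $Z\cong\mathbb F_{n+1}$, and
$M\cong\Gr_2(\C^{n+2})$ by Pantilie's theorem. \qed

\section{Examples and applications}\label{s:ex}

\subsection{K\"ahler manifolds with quaternionic structures}

A K\"ahler metric with holonomy in $\mathrm{Sp}(n)\mathrm U(1)$ determines a
quaternionic structure containing its complex structure. Theorem~\ref{t:complex}
and Proposition~\ref{p:cover} therefore give the following characterization.

\begin{cor} A compact K\"ahler manifold of complex dimension $2n\geq4$
underlies a quaternionic complex manifold if and only if it has a Ricci-flat
K\"ahler metric with holonomy in $\mathrm{Sp}(n)\mathrm U(1)$.
\end{cor}

\subsection{The quaternionic Feix--Kaledin construction}

The construction in~\cite{BC} starts from a c-projective manifold $S$ of
complex dimension $n$ and a line bundle $\cL$ with connection. It produces a
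quaternionic manifold containing $S$ as a totally complex submanifold. Along
$S$, the bundle $J^\perp$ has first Chern class $\pm2c_1(\cL\tp\cO_S(1))$, where
$\cO_S(n+1)=K_S^{-1}$; see~\cite[\S4.2]{BC}. The hypercomplex construction of
Feix and Kaledin corresponds to $\cL=\cO_S(-1)$. By Theorem~\ref{t:complex}, a
topologically nontrivial twist cannot be closed up within K\"ahler geometry.

\begin{cor} Let $n\geq2$. Suppose that a neighbourhood of $S$ in the
quaternionic Feix--Kaledin manifold of $(S,\cL)$ is an open subset of a compact
quaternionic complex manifold of K\"ahler type, whose complex structure extends
that of $S$. Then $c_1(\cL\tp\cO_S(1))=0$ in $H^2(S,\R)$.
\end{cor}
This fails for $n=1$, as the conformally flat product of a compact hyperbolic
surface $S$ with the round sphere shows.

\subsection{An indefinite example}

The K\"ahler hypothesis in Theorem~\ref{t:complex} cannot be dropped, nor
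weakened to allow indefinite metrics. A nondegenerate skew-hermitian form on
$\HQ^{n+1}$ defines a compatible complex structure on the set of non-null lines
in $\HQ P^n$. This set is the pseudo-K\"ahler symmetric space
\begin{equation*}
\SO^*(2n+2)/(\SO^*(2n)\times\SO^*(2)).
\end{equation*}
Its canonical connection is $\nabla$, and the factor $\SO^*(2)$ of the holonomy
rotates $J^\perp$, so $J^\perp$ is not flat. For $n=1$ this is the product of
the hyperbolic plane and the sphere. For $n=3$ it again has compact quotients,
by lattices in $\mathrm{Spin}(1,6)$~\cite{KY}. These are compact quaternionic
complex $12$-manifolds with an indefinite K\"ahler metric, for which the
conclusion of Theorem~\ref{t:complex} is false. Here the K\"ahler form is a
multiple of $F$, so $\alpha=0$.

\subsection{Further consequences and remaining cases}

Theorem~\ref{t:vanish} applies to Moishezon twistor spaces of any dimension,
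including the nonprojective ones. It shows that a line bundle $\cO_Z(-k)$ with
$c_1=-\frac{k}{2n+2}c_1(Z)$ has no cohomology for $0<k<2n+2$, just as in the
Fano case. With $r=\frac12$, it shows that a uniruled spin manifold carries no
harmonic spinors for any K\"ahler metric.

We close by noting what is not proved here. First, Theorem~\ref{t:divisor} is
left open for $n=2$ when $D$ contains a real twistor line. Case~(1) goes
through unchanged, but line bundles on $\mathbb F_2$ can have nonzero $H^1$, so
Proposition~\ref{p:formal} is not available in case~(2). Secondly,
Theorem~\ref{t:complex} does not assert that the hypercomplex structure on the
cover is the one defined by its hyperk\"ahler metric. Finally, our methods do
not apply to divisors of higher degree. In particular they do not decide
whether every compact quaternionic manifold with K\"ahler twistor space is a
Wolf space.

\begin{thebibliography}{99}
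\bibitem{AMP} D.~V. Alekseevsky, S.~Marchiafava and M.~Pontecorvo,
\emph{Compatible complex structures on almost quaternionic manifolds}, Trans.
Amer. Math. Soc. \textbf{351} (1999).
\bibitem{Bea} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la
premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983).
\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of
algebraic groups}, Ann. of Math. \textbf{98} (1973).
\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence
of minimal models for varieties of log general type}, J. Amer. Math. Soc.
\textbf{23} (2010).
\bibitem{Bor} A.~Bor\'owka, \emph{Complex quaternionic manifolds and
c-projective structures}, arXiv:2412.10301.
\bibitem{BC} A.~W. Bor\'owka and D.~M.~J. Calderbank, \emph{Projective geometry
and the quaternionic Feix--Kaledin construction}, arXiv:1512.07625.
\bibitem{BDPP} S.~Boucksom, J.-P. Demailly, M.~P\u{a}un and T.~Peternell,
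\emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of
negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).
\bibitem{Boy} C.~P. Boyer, \emph{Conformal duality and compact complex
surfaces}, Math. Ann. \textbf{274} (1986).
\bibitem{Cam} F.~Campana, \emph{Orbifolds, special varieties and classification
theory: an appendix}, Ann. Inst. Fourier \textbf{54} (2004).
\bibitem{Cap} A.~\v{C}ap, \emph{Infinitesimal automorphisms and deformations of
parabolic geometries}, J. Eur. Math. Soc. \textbf{10} (2008).
\bibitem{CH} B.~Claudon and A.~H\"oring, \emph{Projectivity criteria for
K\"ahler morphisms}, arXiv:2404.13927.
\bibitem{Feix} B.~Feix, \emph{Hyperk\"ahler metrics on cotangent bundles},
J. Reine Angew. Math. \textbf{532} (2001).
\bibitem{Fu} B.~Fu, \emph{The classification of Fano contact manifolds
revisited}, arXiv:2611.01423.
\bibitem{Fuj} O.~Fujino, \emph{Minimal model program for projective morphisms
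between complex analytic spaces}, arXiv:2201.11315.
\bibitem{Has} K.~Hasegawa, \emph{Quaternionic complex manifolds and fixed-point
sets of $S^1$-actions}, arXiv:2603.02755.
\bibitem{Hit1} N.~J. Hitchin, \emph{K\"ahlerian twistor spaces}, Proc. London
Math. Soc. \textbf{43} (1981).
\bibitem{Hit2} N.~J. Hitchin, \emph{Manifolds with holonomy $U^*(2m)$}, Rev.
Mat. Complut. \textbf{27} (2014).
\bibitem{HLW} Z.~Hu, K.~Liu and X.~Wan, \emph{Transverse rational curves and
the LeBrun--Salamon conjecture}, arXiv:2610.10410.
\bibitem{Ist} N.~Istrati, \emph{Twisted holomorphic symplectic forms}, Bull.
London Math. Soc. \textbf{48} (2016).
\bibitem{Joy} D.~Joyce, \emph{The hypercomplex quotient and the quaternionic
quotient}, Math. Ann. \textbf{290} (1991).
\bibitem{Kal} D.~Kaledin, \emph{A canonical hyperk\"ahler metric on the total
space of a cotangent bundle}, arXiv:math/0011256.
\bibitem{KO} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex
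projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973).
\bibitem{KY} T.~Kobayashi and T.~Yoshino, \emph{Compact Clifford--Klein forms of
symmetric spaces---revisited}, Pure Appl. Math. Q. \textbf{1} (2005).
\bibitem{Le1} C.~LeBrun, \emph{A rigidity theorem for quaternionic-K\"ahler
manifolds}, Proc. Amer. Math. Soc. \textbf{103} (1988).
\bibitem{Le2} C.~LeBrun, \emph{Explicit self-dual metrics on
$\C P_2\#\cdots\#\C P_2$}, J. Differential Geom. \textbf{34} (1991).
\bibitem{Le3} C.~LeBrun, \emph{Scalar-flat K\"ahler metrics on blown-up ruled
surfaces}, J. Reine Angew. Math. \textbf{420} (1991).
\bibitem{LS} C.~LeBrun and S.~Salamon, \emph{Strong rigidity of positive
quaternion-K\"ahler manifolds}, Invent. Math. \textbf{118} (1994).
\bibitem{Nak} N.~Nakayama, \emph{The lower semi-continuity of the plurigenera of
complex varieties}, Adv. Stud. Pure Math. \textbf{10} (1987).
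\bibitem{Nom} K.~Nomizu, \emph{On local and global existence of Killing vector
fields}, Ann. of Math. \textbf{72} (1960).
\bibitem{OAI} OpenAI, \emph{Contact Fano manifolds and the LeBrun--Salamon
conjecture}, preprint (2026).
\bibitem{Ou} W.~Ou, \emph{A characterization of uniruled compact K\"ahler
manifolds}, arXiv:2501.18088.
\bibitem{Pan} R.~Pantilie, \emph{On the quaternionic manifolds whose twistor
spaces are Fano manifolds}, arXiv:1411.2225.
\bibitem{Pon1} M.~Pontecorvo, \emph{On twistor spaces of anti-self-dual
hermitian surfaces}, Trans. Amer. Math. Soc. \textbf{331} (1992).
\bibitem{Pon2} M.~Pontecorvo, \emph{Complex structures on quaternionic
manifolds}, Differential Geom. Appl. \textbf{4} (1994).
\bibitem{Sal} S.~Salamon, \emph{Differential geometry of quaternionic
manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).
\bibitem{Ver} M.~Verbitsky, \emph{Hypercomplex structures on K\"ahler
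manifolds}, Geom. Funct. Anal. \textbf{15} (2005).
\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler
manifold and the complex Monge--Amp\`ere equation.~I}, Comm. Pure Appl. Math.
\textbf{31} (1978).
\end{thebibliography}

\end{document}
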